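\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\imp}{$\,\to\,$}
\newcommand{\eqv}{$\,\leftrightarrow\,$}
\newcommand{\nimp}{$\,\not\to\,$}

\title{A Short Proof of the Hierarchy of Fairness Notions\\ in Discrete Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Sharma arranged 22 fairness notions for indivisible items into a hierarchy.
For equally-entitled agents with additive valuations over goods or over chores, they
determined which notions imply which, leaving one pair undecided. Their proof uses a
computer program to combine a catalogue of results, some imported from other papers.
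We give a short proof that is self-contained and can be checked by hand.
It covers mixed manna too, and it decides the remaining pair:
for goods, minimum-EFX-share fairness does not imply epistemic EF1.
\end{abstract}

\section{Introduction}

When items cannot be split, there may be no way to allocate them that is envy-free (EF)
or proportional (PROP). Weaker requirements have therefore been introduced. Some forgive
an error of one item, as EF1, EFX and PROP1 do. Some lower the value that an agent may
demand, as the maximin share (MMS) and the AnyPrice share (APS) do. Others let an agent
imagine a different allocation, or restrict her attention to a group of agents.

To compare guarantees stated in these different terms, one needs to know when one notion
\emph{implies} another. Garg and Sharma \cite{GS} studied this question for 22 notions,
which we define in Section~\ref{sec:notions}. Their central result
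\cite[Figure~1]{GS} is the implication diagram for additive goods and additive chores
with equal entitlements. It decides every ordered pair except one, namely whether
MXS implies EEF1 for goods. We prove this result with the exception removed.

\begin{theorem}\label{thm:main}
Let agents have additive valuations and equal entitlements. In each of the settings of
goods, chores and mixed manna, and for any two of the 22 notions, $F$ implies $G$
if and only if the arrows of Figure~\ref{fig:main} for that setting contain a path
from $F$ to $G$.
\end{theorem}

\begin{figure}[htb]
\centering\small
\begin{tabular}{ll}
\toprule
\multicolumn{2}{l}{\emph{Arrows common to all three settings}}\\
(a) & EF\imp EEF\imp MEFS\imp PROP\imp APS\imp MMS\imp MXS\imp M1S\\
(b) & EF\imp GAPS\imp GMMS\imp PMMS\imp EFX\imp EF1\imp EEF1\imp PROP1\\
(c) & PROP\imp PROPx\imp PROPavg\imp PROPm\imp PROP1\\
(d) & GAPS\imp APS,\quad GMMS\imp MMS,\quad EEF1\imp M1S\\
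(e) & EEF\imp EEFX,\quad EFX\imp EEFX,\quad EEFX\imp MXS,\quad EEFX\imp EEF1\\
(f) & EF\eqv PPROP\eqv GPROP,\quad PMMS\eqv PAPS\\
\midrule
\multicolumn{2}{l}{\emph{Additional arrows for goods}}\\
& MMS\imp EEFX,\quad MXS\imp PROP1,\quad EFX\imp PROPavg\\
\midrule
\multicolumn{2}{l}{\emph{Additional arrows for chores}}\\
& EEFX\imp PROPx,\quad PROPm\imp PROPx\\
\bottomrule
\end{tabular}
\caption{The hierarchy. Mixed manna has only the common arrows.}
\label{fig:main}
\end{figure}

\subsection{Our Contributions}

Our proof uses no outside result. It is simpler than the proof in \cite{GS} in four ways.

\begin{enumerate}
\item \emph{One agent and one language.} We express the ``up to an item'' notions through
the gain of a \emph{move}, so that goods, chores and mixed manna are handled together.
The implications then come down to averaging and one inequality about sums of squares.
A counterexample has to be checked for only one agent.

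\item \emph{An elementary separation of APS from MMS.} This is the hardest
non-implication, and \cite{GS} imports it from a 15-item construction of Babaioff, Ezra
and Feige \cite[Lemma~C.1]{BEF}. Example~\ref{ex:gmms} uses just three item values.
Its upper bound is the fact that $43$ is not a sum of $21$s, $14$s and $6$s, and its lower
bound is one averaging step. The dual definition of APS is not needed.

\item \emph{No inference engine.} One small table (Table~\ref{tab:cover}) shows that our
examples refute every implication for which Figure~\ref{fig:main} has no path.

\item \emph{No exceptional pair.} Three goods of value $3$ and eleven goods of value $2$
show that MXS does not imply EEF1 (Example~\ref{ex:mxs}). This answers the first of the
four implication questions in \cite[Section~6]{GS}. We know of no earlier answer.
\end{enumerate}

Theorem~\ref{thm:main} contains the whole implication statement of Figure~1 of \cite{GS},
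and that of its Figure~3(a) for mixed manna. That paper also treats further settings,
76 in all, and many of its lemmas allow unequal entitlements or non-additive valuations.
We do not reprove those extensions, or the existence results quoted in its figures.

\subsection{Related Work}

All arrows in Figure~\ref{fig:main} are known, and \cite{GS} collects or proves them.
Bouveret and Lema\^itre \cite{BL} established the chain through EF, MEFS, PROP and MMS.
The comparisons involving APS are from \cite{BEF}, and PMMS\imp EFX is from \cite{CKM}.
The links from envy to proportionality go back to \cite{ACIW,LLW,KM}.
Our proofs of these arrows are the usual ones in a common notation.
Caragiannis et al.\ \cite{CGR} proved MMS\imp EEFX and MXS\imp PROP1 for goods, and we
follow their arguments. Where \cite{CGR,GS} choose lexicographically extremal partitions,
in the manner of Plaut and Roughgarden \cite{PR}, we use the standard sum-of-squares
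potential.

We claim no novelty for most of the small examples. Examples~\ref{ex:propx}
and~\ref{ex:ef1} are taken from \cite{GS}, and the others, apart from
Examples~\ref{ex:gmms} and~\ref{ex:mxs}, are variants of examples given there or in
\cite{CKM}. The item sizes in Example~\ref{ex:gmms} are borrowed from the ``divisible
case'' instances on which integer rounding fails for cutting stock \cite{Fie} and for
its covering analogue \cite{MS}. We choose the multiplicities to fit APS and GMMS.

More recently, Akrami et al.\ \cite{AFM} showed that a bundle can be acceptable under
EEFX while a more valuable one is not. Example~\ref{ex:mxs} shows that it can fail even
EEF1 at the same value. Feldman et al.\ \cite{FFN} relate epistemic versions of PMMS and
GMMS to several of the notions studied here.

\subsection{Structure of the Paper}

Sections~\ref{sec:prelims} and~\ref{sec:notions} give the definitions.
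Section~\ref{sec:summary} lists the implications and counterexamples, and
Section~\ref{sec:complete} deduces Theorem~\ref{thm:main} from them.
Section~\ref{sec:conclusion} concludes. The implications are proved in
Appendix~\ref{app:imp} and the counterexamples are verified in Appendix~\ref{app:cex}.

\section{Preliminaries}\label{sec:prelims}

An instance has $n\ge2$ agents, a finite set $M$ of items, and an additive valuation
$v_i$ for each agent $i$. The setting is \emph{goods} if all values are non-negative,
\emph{chores} if all are non-positive, and \emph{mixed manna} if signs are unrestricted.
An allocation $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles.
It is $F$-fair if it is $F$-fair to each agent. In a given setting, $F$ \emph{implies}
$G$ if in all instances all $F$-fair allocations are $G$-fair.

We always look at one agent, whom we call agent 1, and we write $v$ for $v_1$.
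Her \emph{envy} towards $j$ and her \emph{deficit} are
\[ e_j(A):=v(A_j)-v(A_1), \qquad d(A):=\frac{v(M)}{n}-v(A_1). \]
We omit $A$ when it is clear. By additivity,
\begin{equation}\label{eq:sum}
n\,d=\sum_{j\ne1}e_j .
\end{equation}

A \emph{move} is a set $S\subseteq M\setminus A_1$ with $v(S)>0$, or a set
$S\subseteq A_1$ with $v(S)<0$. Its \emph{gain} is $|v(S)|$. It is \emph{single} if
$|S|=1$. For $j\ne1$, it is a \emph{$j$-move} if $S\subseteq A_1\cup A_j$.
Passing a $j$-move from its owner to the other of the agents $1,j$ raises $v(A_1)$ by
the gain and lowers $v(A_j)$ by the gain.

\begin{observation}\label{obs}
\textup{(i)} If $e_j>0$, then there is a single $j$-move.\\
\textup{(ii)} If $d>0$, then $e_j>d$ for some $j$.\\
\textup{(iii)} If $0<s<b-a$, then $\min(a+s,b-s)>a$ and $(a+s)^2+(b-s)^2<a^2+b^2$.
\end{observation}
\begin{proof}
In (i), $v(A_j)>0$ or $v(A_1)<0$. Part (ii) follows from \eqref{eq:sum}.
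In (iii), the first claim is clear and the sum of squares drops by $2s(b-a-s)$.
\end{proof}

\section{Fairness Notions}\label{sec:notions}

The definitions below are those of \cite{GS} for additive valuations and equal
entitlements, including its strict inequalities. Each says when $A$ is fair to agent 1.
Since gains are positive, clauses such as ``or she has no envy'' can often be omitted.

\subsection{Envy-Based Notions}

\begin{definition}
$A$ is \emph{EF} if $e_j\le0$ for all $j$.
It is \emph{EFX} if, for all $j\ne1$, every $j$-move has gain at least $e_j$.
It is \emph{EF1} if, whenever $e_j>0$, some single $j$-move has gain at least $e_j$.
\end{definition}

\subsection{Proportionality-Based Notions}

\begin{definition}
$A$ is \emph{PROP} if $d\le0$. It is \emph{PROPx} if every move has gain more than $d$.
It is \emph{PROP1} if $d\le0$ or some single move has gain more than $d$.
\end{definition}

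\begin{definition}
For each $j\ne1$ such that $A_j$ contains a move, let $\tau_j$ be the least gain of such
a move. Let $T$ be the list of these numbers, with one entry per such agent.
$A$ is \emph{PROPavg} if every move inside $A_1$ has gain more than $d$, and $T$ is empty
or has mean more than $d$. \emph{PROPm} is the same with the maximum in place of the mean.
\end{definition}

\subsection{Maximin Share and AnyPrice Share}

\begin{definition}
Given prices $p\in\mathbb{R}^M$, a set $S$ is \emph{affordable} if $p(S)\le p(M)/n$. Put
\[ \mu:=\max_{\text{allocations }B}\ \min_j v(B_j), \qquad
   \alpha:=\min_{p}\ \max_{S\text{ affordable}}v(S). \]
$A$ is \emph{MMS} if $v(A_1)\ge\mu$, and it is \emph{APS} if $v(A_1)\ge\alpha$.
\end{definition}

\subsection{Derived Notions}

\begin{definition}
$A$ is \emph{epistemic-$F$} if some allocation $B$ with $B_1=A_1$ is $F$-fair to agent 1.
It is \emph{minimum-$F$-share} fair if some allocation $B$ with $v(B_1)\le v(A_1)$,
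that is $d(B)\ge d(A)$, is $F$-fair to agent 1. In both cases $B$ is a
\emph{certificate}. For $F={}$EF, EFX, EF1, the epistemic notions are EEF, EEFX, EEF1,
and the minimum-share notions are MEFS, MXS, M1S.
\end{definition}

\begin{definition}
A \emph{group} is a set of at least two agents that includes agent 1.
$A$ is \emph{groupwise-$F$} if it is $F$-fair to agent 1 in every instance obtained by
keeping only a group and its items. It is \emph{pairwise-$F$} if this holds for the groups
of size two. This gives GPROP, GAPS, GMMS and PPROP, PAPS, PMMS.
\end{definition}

\section{Summary of Results}\label{sec:summary}

\subsection{Implications}

Lemmas~\ref{lem:easy}--\ref{lem:squares} in Appendix~\ref{app:imp} prove every arrow of
Figure~\ref{fig:main} agent by agent: an allocation that is $F$-fair to agent 1 is
$G$-fair to her.

\subsection{Counterexamples}

Every notion can be reached from EF in Figure~\ref{fig:main}. An agent who values all
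items at zero is envy-free, so she is satisfied under all 22 notions. Zero valuations are
allowed in all three settings, and we give them to all agents other than agent 1.
A counterexample then needs to be checked for agent 1 only.

Table~\ref{tab:cex} lists the examples. We write an allocation as
$(A_1\mid A_2\mid\cdots)$ and list the \emph{sizes} $|v(g)|$ of the items, with exponents
for repetitions. Thus $(1^2\mid4\mid\emptyset)$ gives agent 1 two items of size 1.

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{rllll}
\toprule
& goods & chores & satisfies & violates\\
\midrule
1 & $(1^2\mid1^4\mid\emptyset)$ & same & EEF & EF1\\
2 & $(1^6\mid4^2\mid4)$ & same & MEFS & EEF; for chores also EEF1\\
3 & $(4^2\mid2^2\mid5,7)$ & same & PROP, EFX & MEFS, PMMS\\
4 & $(2\mid2^2\mid1^3)$ & $(2^2\mid2\mid1^3)$ & PMMS & MMS\\
5 & see Example~\ref{ex:gmms} & see Example~\ref{ex:gmms} & GMMS & APS\\
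6 & $(3\mid2^3)$ & $(2^3\mid3)$ & PROPx & M1S\\
7 & $(4\mid4,1^3)$ & $(4,1^3\mid4)$ & EF1 & MXS, PROPm\\
8 & $(3\mid1^6)$ & & M1S & PROP1\\
9 & $(\emptyset\mid1\mid3)$ & $(1\mid\emptyset)$ & GAPS, PROPavg & PROP; for goods also PROPx\\
10 & $(\emptyset\mid1,3\mid\emptyset)$ & $(1^4\mid4\mid\emptyset)$ & APS & PROPm; for chores also PROP1\\
11 & $(\emptyset\mid1\mid2^2)$ & & PROPm & PROPavg\\
12 & $(3^3\mid2^5\mid2^6)$ & & MXS & EEF1\\
13 & \multicolumn{2}{l}{mixed, with signed values: $(-3\mid-3,1\mid\emptyset)$} & GAPS & PROPm\\
\bottomrule
\end{tabular}
\caption{The counterexamples, verified in Appendix~\ref{app:cex}.}
\label{tab:cex}
\end{table}

\section{Completeness of the Hierarchy}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Paths give implications by Appendix~\ref{app:imp}. For the converse, merge the equivalent
notions in line (f), which leaves 19. For each of them, $G$, and each setting,
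Table~\ref{tab:cover} lists at most three entries $R\,[k]$, with two properties.
\begin{enumerate}
\item Example $k$ satisfies $R$ and violates $G$. Indeed, Table~\ref{tab:cex} shows that
it satisfies $R$ and violates either $G$ or a notion reachable from $G$.
\item Every notion with no path to $G$ is a listed $R$ or is reachable from one.
\end{enumerate}
Property 2 takes at most four checks in Figure~\ref{fig:main}. Every notion except EEFX
lies on one of the chains (a), (b), (c). On each chain, the notions with a path to $G$
form an initial segment. So it suffices to check EEFX and the first notion after each
segment. For instance, for $G={}$APS the notions to check are MMS, GMMS, PROPx and EEFX,
and GMMS reaches both MMS and EEFX. The rows in the upper part of the table use only
common arrows, so they are checked once for all three settings.

Now suppose that there is no path from $F$ to $G$. By property 2, some listed $R$ implies
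$F$. By property 1, the corresponding example is $F$-fair and not $G$-fair.
\end{proof}

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
$G$ & all settings & $G$ & all settings\\
\midrule
EF   & EEF [1], GAPS [9]    & M1S  & PROPx [6]\\
EEF  & MEFS [2], GAPS [9]   & GAPS & EEF [1], GMMS [5]\\
MEFS & PROP [3], GAPS [9]   & GMMS & EEF [1], PMMS [4]\\
PROP & PROPx [6], GAPS [9]  & PMMS & EEF [1], EFX [3]\\
APS  & PROPx [6], GMMS [5]  & EFX  & EEF [1], EF1 [7]\\
MMS  & PROPx [6], PMMS [4]  & EF1  & EEF [1]\\
MXS  & PROPx [6], EF1 [7]   & & \\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{llll}
\toprule
$G$ & goods & chores & mixed manna\\
\midrule
EEFX    & PROPx [6], EF1 [7], MXS [12]  & MEFS [2], EF1 [7] & MEFS [2c], EF1 [7]\\
EEF1    & PROPx [6], MXS [12]           & MEFS [2]          & MEFS [2c]\\
PROPx   & GAPS [9]                      & APS [10], EF1 [7] & GAPS [13], PROPavg [9]\\
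PROPavg & APS [10], EF1 [7], PROPm [11] & APS [10], EF1 [7] & GAPS [13], PROPm [11]\\
PROPm   & APS [10], EF1 [7]             & APS [10], EF1 [7] & GAPS [13]\\
PROP1   & M1S [8]                       & APS [10]          & APS [10c]\\
\bottomrule
\end{tabular}
\caption{Notions that do not imply $G$, with example numbers in brackets. For mixed manna,
use the goods version of Examples 1--12, or the chores version where marked ``c''.}
\label{tab:cover}
\end{table}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The three additive hierarchies share one diagram, to which goods add three arrows and
chores add two. No pair remains undecided.

Example~\ref{ex:gmms} has five agents, while the construction in \cite{BEF} has three.
Is there a three-agent separation of APS from MMS with an equally short proof?
It would also be useful to have proofs by hand for the diagrams in \cite{GS} with unequal
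entitlements or non-additive valuations.

\appendix

\section{Proofs of Implications}\label{app:imp}

Statements hold for mixed manna unless goods or chores are specified.

\subsection{Directly from the Definitions}

\begin{lemma}\label{lem:easy}
EF\imp EFX\imp EF1, and likewise for their epistemic and minimum-share versions.
For any $F$, we have $F$\imp epistemic-$F$\imp minimum-$F$-share, and groupwise-$F$
implies both $F$ and pairwise-$F$. Also PROP\imp PROPx\imp PROPavg\imp PROPm, and for
chores PROPm\imp PROPx.
\end{lemma}
\begin{proof}
EF\imp EFX and PROP\imp PROPx hold because gains are positive, and EFX\imp EF1 holds by
Observation~\ref{obs}(i). A certificate for a notion is a certificate for any weaker one.
An $F$-fair allocation is its own certificate, and $B_1=A_1$ gives $v(B_1)\le v(A_1)$.
The groups include all pairs $\{1,j\}$ and the set of all agents. The entries of $T$ are
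gains of moves, and their mean is at most their maximum. For chores, every move lies
inside $A_1$.
\end{proof}

\subsection{Among EF, PROP, APS, MMS}

\begin{lemma}\label{lem:ef}
EF, PPROP and GPROP are equivalent, and MEFS\imp PROP.
\end{lemma}
\begin{proof}
In the group $\{1,j\}$ the deficit is $e_j/2$, so PPROP is EF. Applying \eqref{eq:sum} in
each group gives EF\imp GPROP, and GPROP\imp PPROP by Lemma~\ref{lem:easy}.
If $B$ is a MEFS certificate, then $d(A)\le d(B)\le0$ by \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:aps}
PROP\imp APS\imp MMS, GPROP\imp GAPS\imp GMMS, and PMMS\eqv PAPS.
\end{lemma}
\begin{proof}
At any prices, the cheapest bundle of any allocation is affordable, so $\mu\le\alpha$.
The prices $p=v$ give $\alpha\le v(M)/n$. If $n=2$, a set $S$ that is affordable at these
prices has $v(S)\le v(M\setminus S)$, hence $v(S)\le\mu$, and so $\alpha=\mu$.
Apply these facts in each group.
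\end{proof}

\subsection{Towards PROP1, PROPx, PROPavg}

\begin{lemma}\label{lem:prop}
PROPm\imp PROP1 and EEF1\imp PROP1. For chores, EEFX\imp PROPx.
For goods, MXS\imp PROP1 and EFX\imp PROPavg.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:easy} and the definition of PROP1, we may assume $d=d(A)>0$.

\emph{PROPm.} By Observation~\ref{obs}(i) and (ii), there is a single move. If it lies in
$A_1$, its gain exceeds $d$. Otherwise $T$ is non-empty, so $\tau_k>d$ for some $k$.
Then $A_k$ has an item of positive value, and that value is at least $\tau_k$.

\emph{EEF1, EEFX and MXS.} Let $B$ be a certificate. By Observation~\ref{obs}(ii), some
$j$ has $e_j(B)>d(B)\ge d$.
\begin{itemize}
\item For EEF1, some single $j$-move of $B$ has gain at least $e_j(B)$.
It is a move of $A$, since $B_1=A_1$.
\item For EEFX with chores, every move of $A$ lies in $A_1=B_1$. It is thus a $j$-move of
$B$, and has gain at least $e_j(B)$.
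\item For MXS with goods, $e_j(B)>d(B)$ says that $v(B_j)>v(M)/n>v(A_1)$. So
$B_j\setminus A_1$ has an item $g$ of positive value. Then $\{g\}$ is a move of $A$ and a
$j$-move of $B$, so its gain is at least $e_j(B)$.
\end{itemize}

\emph{EFX with goods.} No move lies in $A_1$. We have $e_j\le\tau_j$ if $\tau_j$ is
defined, and $e_j\le0$ otherwise. By \eqref{eq:sum}, the entries of $T$ sum to at least
$nd$. There are fewer than $n$ of them, so their mean exceeds $d$.
\end{proof}

\subsection{MMS vs EFX}

\begin{lemma}\label{lem:squares}
PMMS\imp EFX and MMS\imp MXS. For goods, MMS\imp EEFX.
\end{lemma}
\begin{proof}
EFX fails exactly when some $j$-move has gain $s<e_j$. By Observation~\ref{obs}(iii),
passing such a move makes both bundles worth more than agent 1's old bundle, and it
lowers the potential $\Phi(B):=\sum_k v(B_k)^2$. The first effect proves PMMS\imp EFX.

Let $A$ be MMS. Choose an allocation $B$ that minimizes $\Phi$, and order its bundles so
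that $B_1$ is a least valuable one. Then $B$ is EFX by the second effect, and
$v(B_1)\le\mu\le v(A_1)$. So $A$ is MXS.

For goods, minimize $\Phi$ subject to $B_1=A_1$ instead. Suppose that a move
$S\subseteq B_j$ has gain less than $e_j(B)$. If some $k\ne1$ has $v(B_k)\le v(B_1)$,
then giving $S$ to $k$ lowers $\Phi$, by Observation~\ref{obs}(iii). If there is no such
$k$, then giving $S$ to agent 1 makes every bundle worth more than $v(A_1)\ge\mu$.
Both are impossible, so $B$ is an EEFX certificate.
\end{proof}

\section{Non-Implications}\label{app:cex}

We verify the rows of Table~\ref{tab:cex} in order.

\subsection{From EEF, MEFS, PROP}

\begin{example}[EEF\nimp EF1]
For $(1^2\mid1^4\mid\emptyset)$, the even split is an EEF certificate. The envy is $2$
towards agent 2 (goods) or agent 3 (chores), while single moves gain $1$.
\end{example}

\begin{example}[MEFS\nimp EEF, and MEFS\nimp EEF1 for chores]
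For $(1^6\mid4^2\mid4)$, three bundles $\{4,1,1\}$ form a MEFS certificate. If agent 1
keeps her bundle, then one other bundle has size at least $8$ and one has size at most $4$.
So she has envy at least $2$ for either sign. For chores, single moves gain only $1$.
\end{example}

\begin{example}[PROP+EFX\nimp MEFS or PMMS]
In $(4^2\mid2^2\mid5,7)$ we have $d=0$. The only positive envy is $4$, towards agent 3
(goods) or agent 2 (chores), and every move with that agent gains at least $4$.
So PROP and EFX hold. The splits $(4,5\mid4,7)$ for goods and $(4,2\mid4,2)$ for chores
refute PMMS. A MEFS certificate has $d\ge0$ and all $e_j\le0$, so by \eqref{eq:sum} all its
bundles have size $8$. But no bundle of size $8$ contains the item of size $7$.
\end{example}

\subsection{From PMMS, GMMS}

\begin{example}[PMMS\nimp MMS]
Take $(2\mid2^2\mid1^3)$ with $z=3$ for goods, and $(2^2\mid2\mid1^3)$ with $z=-3$ for
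chores. The bundles are worth $z-1$, $z+1$ and $z$. Three bundles $\{2,1\}$ give
$\mu\ge z$, so MMS fails. To refute PMMS, a pair would have to split its items into two
bundles worth at least $z$. Agents 1 and 3 hold only $2z-1$. Agents 1 and 2 hold exactly
$2z$, but their items have even values and $z$ is odd.
\end{example}

\begin{example}[GMMS\nimp APS]\label{ex:gmms}
Take five agents and the allocation
\begin{align*}
\text{goods:}\quad &(21,14,6\mid14,6^5\mid21^2\mid14^3\mid6^7), && z=42,\quad q=7,\\
\text{chores:}\quad &(15,10,6\mid10,6^3\mid15^2\mid10^3\mid6^5), && z=-30,\quad q=5.
\end{align*}
In both cases the bundles are worth $z-1,\ z+2,\ z,\ z,\ z$, so $v(M)=5z+1$. The items
form three classes $M_2,M_3,M_q$, where $M_k$ consists of $2k-1$ items of value $z/k$.

\emph{GMMS holds.} No set has value $z+1$. Indeed, a solution of $21a+14b+6c=43$ or
$15a+10b+6c=29$ in non-negative integers has $a$ odd, hence $a=1$, and neither
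$14b+6c=22$ nor $10b+6c=14$ has a solution. A group of $r$ agents holds total value $rz-1$
or $rz+1$. It cannot split this into $r$ bundles worth at least $z$: in the first case the
total is too small, and in the second one bundle would be worth $z+1$.
So every group has $\mu\le z-1=v(A_1)$.

\emph{APS fails.} We show that at any prices $p$, some affordable set is worth at least $z$.
For goods with $p(M)\le0$, take $M$. For chores with $p(M)\ge0$, take $\emptyset$.
Otherwise, scale $p$ by a positive factor so that $p(M)=v(M)$. Then some class has
$p(M_k)\le v(M_k)$. Its $k$ cheapest items are worth $z$ and cost at most
\[ \frac{k}{2k-1}\,p(M_k)\le\frac{k}{2k-1}\,v(M_k)=z<\frac{p(M)}{5}. \]
Hence $\alpha\ge z>v(A_1)$.
\end{example}

\subsection{Two Agents}

Let $n=2$ and $d>0$. Agent 1 holds the lighter bundle (by size) for goods and the heavier
one for chores. In either case $e_2=2d$ is the difference in size, and the moves are the
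non-empty subsets of the heavier bundle. A minimum-share certificate is a split with at
least the same difference. So one check serves both signs. Each example below has
$e_2=3$ and $d=3/2$.

\begin{example}[PROPx\nimp M1S]\label{ex:propx}
In the split $\{3\},\{2,2,2\}$, every move gains at least $2>d$. The lighter bundle of a
certificate must be $\emptyset$, $\{2\}$ or $\{3\}$. The envy is then $9$, $5$ or $3$, while
single moves gain at most $3$, $3$ or $2$, respectively. So none of these splits is EF1.
\end{example}

\begin{example}[EF1\nimp MXS or PROPm]\label{ex:ef1}
In the split $\{4\},\{4,1,1,1\}$, a single move of gain $4$ gives EF1, and a move of gain
$1<d$ refutes PROPm. The lighter bundle of a certificate is $\{4\}$ or consists of $1$s.
In the first case a move gains $1$ against envy $3$. In the second a move gains $4$ against
envy at least $5$. So no such split is EFX.
\end{example}

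\begin{example}[M1S\nimp PROP1]
In $(3\mid1^6)$, single moves gain $1<d$. The allocation $(1^3\mid3,1^3)$ is an M1S
certificate.
\end{example}

\subsection{From GAPS, APS, PROPm}

\begin{example}[GAPS\nimp PROP, and GAPS\nimp PROPx for goods]\label{ex:gaps}
For the goods $(\emptyset\mid1\mid3)$, every group has fewer items than agents. At unit
prices only $\emptyset$ is affordable, so GAPS holds. Here $d=4/3$ and $T=(1,3)$, so PROPavg
holds while PROPx and PROP fail. For the chore $(1\mid\emptyset)$, the price $-1$ forces
every affordable set to contain it, so GAPS holds. Here $d=1/2$ and the only move gains
$1$, so PROPavg holds and PROP fails.
\end{example}

\begin{example}[APS\nimp PROPm, and APS\nimp PROP1 for chores]
For the goods $(\emptyset\mid1,3\mid\emptyset)$, APS holds as in Example~\ref{ex:gaps}.
Since $T=(1)$ and $d=4/3$, PROPm fails. For the chores $(1^4\mid4\mid\emptyset)$, price the
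large chore at $-1$ and the rest at $0$. Every affordable set contains the large chore, so
$\alpha\le-4=v(A_1)$. Single moves gain $1<4/3=d$, so PROP1 and PROPm fail.
\end{example}

\begin{example}[PROPm\nimp PROPavg]
For the goods $(\emptyset\mid1\mid2^2)$, we have $T=(1,2)$ and $3/2<d=5/3<2$.
\end{example}

\subsection{From MXS}

\begin{example}[MXS\nimp EEF1]\label{ex:mxs}
For the goods $A=(3^3\mid2^5\mid2^6)$, we have $v(A_1)=9$. Let
\[ B=(3,2^3\mid3,2^4\mid3,2^4). \]
Its bundles are worth $9$, $11$ and $11$, and every good is worth at least $2$.
So $B$ is EFX for agent 1 and is an MXS certificate. But however the eleven goods of value
$2$ are shared between agents 2 and 3, one of them gets at least six. That bundle is still
worth at least $10>9$ after a good is removed, so EEF1 fails.

The example also works if all agents have the valuation $v$, since $A_2$ and $A_3$ are
worth more than $9$.
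\end{example}

\subsection{Mixed Manna}

\begin{example}[GAPS\nimp PROPm]
In $(-3\mid-3,1\mid\emptyset)$, price each chore at $-1$ and the good at $1$. The items of
every group have total price $-1$. An affordable set therefore has more chores than goods,
and is worth at most $-3=v(A_1)$. So GAPS holds. Since $T=(1)$ and $d=4/3$, PROPm fails.
\end{example}

\end{document}
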